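\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\rest}{\mathord{\upharpoonright}}
\newcommand{\dom}{\operatorname{dom}}

\title{The weight of spaces of countable spread under PFA}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, under PFA, a space without uncountable discrete subspaces has at most $\cc$ regular open sets. Hence PFA implies that every regular hereditarily Lindel\"of space has weight $\le \cc$. This is the dual of Todorcevic's theorem on the cardinality of hereditarily separable spaces.

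For the free set number we prove in ZFC that $|X|\cdot w(X)\le d(X)^{2^{F(X)}}$ whenever $X$ is regular, and we construct in ZFC a 0-dimensional space with $F(X)=\omega$ and $|X|=d(X)^{\cc}>d(X)^\omega$. Finally, PFA yields a Urysohn space with $F(X)=\omega$, $w(X)\le\cc$ and $|X|=2^{\cc}$. These examples answer two questions of Dow and Juh\'asz in the negative.
\end{abstract}

\maketitle

\section{Introduction}

A sequence $\langle x_\alpha:\alpha<\eta\rangle$ in a space $X$ is \emph{free} if, for each $\beta<\eta$, the sets $\{x_\alpha:\alpha<\beta\}$ and $\{x_\alpha:\alpha\ge\beta\}$ have disjoint closures. The supremum $F(X)$ of the sizes of free sequences is called the \emph{free set number} in \cite{JSSz}. It is at most the spread $s(X)$. We write $RO(X)$ for the Boolean algebra of regular open sets and $o(X)$ for the number of open sets. For other cardinal functions see \cite{Ju}, and for PFA see \cite{K}. Cardinal functions have infinite values, and regular spaces are assumed to be Hausdorff.

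Our main theorem states that PFA implies $|RO(X)|\le\cc$ for \emph{every} space $X$ with $s(X)=\omega$. It follows that, under PFA, a regular space of countable spread has weight at most $\cc$, and indeed at most $\cc$ open sets.

The question behind this goes back to the bounds of Hajnal and Juh\'asz: if $X$ is regular and $s(X)=\omega$, then both $|X|$ and $w(X)$ are at most $2^{\cc}$, see \cite{HJ,Ju}. Consistently, the first bound is attained by a hereditarily separable space and the second by a hereditarily Lindel\"of space \cite{JSh}. Todorcevic \cite{T1,T2} showed that under PFA there are no S-spaces and that Hausdorff spaces of countable spread have size at most $\cc$. The dual of his first result is refuted by Moore's L-space \cite{M}. Even the consistency of the dual of the second was open until Dow and Juh\'asz \cite{DJ2} recently derived it from a weakly compact cardinal. In their model $\cc$ is weakly inaccessible, and a partition property of $\cc$ makes the densities of the relevant spaces smaller than $\cc$. Our proof places no bound on density. It treats the regular open sets as the vertices of a graph of chromatic number greater than $\cc$.

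In \cite{DJ1} Dow and Juh\'asz proved from PFA that $|X|\le w(X)^\omega$ for regular $X$ with $F(X)=\omega$. They asked whether the weight can be replaced here by the density (Problem 3.5), and whether regular can be replaced by Urysohn (Problem 3.6). We show in ZFC that the density does give a bound, with exponent $2^{F(X)}$, and that this exponent cannot be lowered to $F(X)$. We also show that PFA refutes the Urysohn version. We do not settle the special case $d(X)\le\cc$ of Problem 3.5, which is asked there separately.

\section{A ZFC inequality}

The proof of the next theorem is a topological relative of the arguments of Erd\H{o}s and Makkai \cite{EM} and Shelah \cite{Sh} that extract a long ordered configuration from a large family of sets.

\begin{theorem}\label{tm:ZFC}
If $X$ is regular then $|X|\cdot w(X)\le d(X)^{2^{F(X)}}$.
\end{theorem}

\begin{proof}
Put $\kappa=F(X)$ and let $D$ be dense with $|D|\le d(X)$. Say that $A,B\subset D$ are \emph{apart} if some open $G$ satisfies $\overline A\subset G$ and $\overline G\cap\overline B=\emptyset$. Fix such a set $G(A,B)$ for every pair that is apart.

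Let $A$ and $B$ be apart. We attach sets $D_s\subset D$ to certain $s\in 2^{<\kappa^+}$, starting with $D_\emptyset=D$ and taking intersections at limit levels. If $D_s$ misses $A$ or $B$, then $s$ is \emph{terminal} and we stop there. Otherwise we pick $a_s\in A\cap D_s$ and $b_s\in B\cap D_s$, and put
$$G_s=G(\{a_t:t\subset s\},\{b_t:t\subset s\}),\quad D_{s^\frown 0}=D_s\setminus G_s,\quad D_{s^\frown 1}=D_s\cap G_s.$$
(Throughout, $\subset$ allows equality.)

Every $f\in 2^{\kappa^+}$ has a terminal initial segment. Suppose not, and write $a_\alpha,b_\alpha,G_\alpha$ for the objects attached to $f\rest\alpha$. If $f(\alpha)=0$, then $G_\alpha$ includes the closure of $\{a_\beta:\beta\le\alpha\}$ and misses $\{a_\beta:\beta>\alpha\}$. If $f(\alpha)=1$, then $\overline{G_\alpha}$ includes $\{b_\beta:\beta>\alpha\}$ and misses the closure of $\{b_\beta:\beta\le\alpha\}$. So both $\langle a_{\alpha+1}:f(\alpha)=0\rangle$ and $\langle b_{\alpha+1}:f(\alpha)=1\rangle$ are free. One of them has length $\kappa^+$, which is impossible.

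Consequently the sets $D_s$ with $s$ terminal cover $D$. The union $C$ of those that miss $B$ satisfies $A\subset C\subset D\setminus B$. Now $C$ is determined by the partial function $s\mapsto\langle a_s,b_s\rangle$ together with a set of terminal nodes. Since $|2^{<\kappa^+}|=2^\kappa$, at most $d(X)^{2^\kappa}$ sets $C$ arise as $A$ and $B$ vary.

The interiors of their closures form a base. Indeed, let $U$ be an open neighbourhood of $x$, and choose open $V_0,V_1,V_2$ with $x\in V_0$, $\overline{V_0}\subset V_1$, $\overline{V_1}\subset V_2$ and $\overline{V_2}\subset U$. Then $A=D\cap V_0$ and $B=D\setminus V_2$ are apart, and the resulting $C$ satisfies $V_0\subset\overline C\subset U$. Thus $w(X)\le d(X)^{2^\kappa}$. Finally, \cite[Theorem 2.4]{DJ1} gives $|X|\le(w(X)\cdot 2^{2^\kappa})^\kappa$ in ZFC, so the same bound holds for $|X|$.
\end{proof}

\section{A consequence of PFA}

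We now prove the main theorem. The forcing uses Todorcevic's method of models as side conditions \cite{T2}. The new ingredient is the ideal to which the method is applied. No separation axiom is needed.

\begin{theorem}\label{tm:main}
Assume PFA. If $X$ is a topological space with $s(X)=\omega$, then $|RO(X)|\le\cc$.
\end{theorem}

\begin{proof}
Suppose that $s(X)=\omega$ and $|RO(X)|>\cc$. Let $\mc W$ be a maximal disjoint family of non-empty open sets $W$ with $|RO(W)|\le\cc$. It is countable. If $\bigcup\mc W$ were dense, a regular open set would be determined by its traces on the members of $\mc W$, and we would have $|RO(X)|\le\cc^\omega=\cc$. So, passing to the subspace $X\setminus\overline{\bigcup\mc W}$, we may assume that
\begin{equation}\label{eq:big}
|RO(W)|>\cc\ \text{ for every non-empty open }W\subset X.
\end{equation}
We shall find an uncountable discrete subspace of $X$.

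An \emph{edge} is a triple $e=\langle y_e,U_e,V_e\rangle$ such that $U_e,V_e\in RO(X)$ and $y_e$ belongs to the regular open set
$$O_e=U_e\setminus\overline{V_e}.$$
Let $E$ be the set of edges. A function $f$ defined on $RO(X)$ \emph{splits} $e$ if $f(U_e)\ne f(V_e)$. Let $\mc J$ consist of those $S\subset E$ all of whose members are split by a single function $f:RO(X)\to 2^\omega$. Countably many such functions can be coded by one, so $\mc J$ is a $\sigma$-ideal.

Two kinds of splitting functions will be used. For $y\in X$ let $f_y(U)=1$ if $y\in U$, and $f_y(U)=0$ otherwise. For an ultrafilter $\mc G$ of $RO(X)$ let $f_{\mc G}$ be its characteristic function. Then
\begin{equation}\label{eq:split}
f_y\text{ splits }e\text{ if }y\in O_e,\qquad f_{\mc G}\text{ splits }e\text{ if }O_e\in\mc G.
\end{equation}

\begin{claim}\label{cl:pos}
If $\emptyset\ne W\in RO(X)$ then $\{e\in E:O_e\subsetneq W\}\notin\mc J$.
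\end{claim}

Let $f:RO(X)\to2^\omega$. By \eqref{eq:big}, more than $\cc$ members of $RO(X)$ are proper subsets of $W$. So two distinct ones, $U$ and $V$, satisfy $f(U)=f(V)$. Say $U\not\subset V$. As $V$ is regular open, there is $y\in U\setminus\overline V$. The edge $\langle y,U,V\rangle$ lies in the given set and is not split by $f$. This proves the claim.

\smallskip

Fix a sufficiently large regular $\vartheta$. From now on a \emph{model} is a countable elementary submodel of $H(\vartheta)$ that contains $X$, its topology, $E$ and $\mc J$. In the next claim it is essential that $f$ need not belong to $N$.

\begin{claim}\label{cl:refl}
Let $N$ be a model, let $S\in N$ be a subset of $E$ with $S\notin\mc J$, and let $f$ be any function on $RO(X)$ with finite range. Then some $e\in S\cap N$ is not split by $f$.
\end{claim}

Suppose that $f$ takes $m$ values. Since $S\notin\mc J$, the graph $\{\{U_e,V_e\}:e\in S\}$ has no proper colouring with $m$ colours. By the de Bruijn--Erd\H{o}s theorem \cite{dBE}, the same is true of the graph given by some finite $S_0\subset S$. By elementarity we may take $S_0\in N$, and then $S_0\subset N$. The function $f$ cannot split all members of $S_0$, which proves the claim.

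\smallskip

Let $\mathbb P$, ordered by reverse inclusion, consist of the finite functions $p$ whose domain is an $\in$-chain of models and which satisfy the following conditions.
\begin{enumerate}[(1)]
\item $p(N)\in E\setminus\bigcup(\mc J\cap N)$ for $N\in\dom p$.
\item If $N\in N'$ are in $\dom p$, then $p(N)\in N'$ and $y_{p(N')}\notin O_{p(N)}$.
\item The regular open set $W_p=X\setminus\bigcup\{\overline{O_{p(N)}}:N\in\dom p\}$ is non-empty.
\end{enumerate}
In the situation of (2), the point $y=y_{p(N)}$ lies in $N'$. By \eqref{eq:split}, the set $\{e:y\in O_e\}$ then belongs to $\mc J\cap N'$, so it does not contain $p(N')$. Hence
\begin{equation}\label{eq:disc}
y_{p(N)}\notin O_{p(N')}\ \text{ for all distinct }N,N'\in\dom p.
\end{equation}

\begin{claim}\label{cl:ext}
If $N$ is a model and $p\in\mathbb P\cap N$, then $p$ has an extension with $N$ in its domain.
\end{claim}

We have $\bigcup(\mc J\cap N)\in\mc J$. So Claim \ref{cl:pos} provides an edge $e$ outside this set with $O_e\subsetneq W_p$. Then $y_e\in W_p$, and $W_p\setminus\overline{O_e}\ne\emptyset$ because $O_e$ is regular open. Thus $p\cup\{\langle N,e\rangle\}\in\mathbb P$.

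\begin{claim}
$\mathbb P$ is proper.
\end{claim}

Let $M$ be a countable elementary submodel of a much larger $H(\lambda)$ that contains all the objects defined so far. Then $N=M\cap H(\vartheta)$ is a model. By Claim \ref{cl:ext}, it is enough to show that every condition with $N$ in its domain is $(M,\mathbb P)$-generic. So let $D\in M$ be dense, and let $q\in D$ with $N\in\dom q$. We must find $r\in D\cap M$ compatible with $q$.

Let $q^-$ be the restriction of $q$ to $N\cap\dom q$, so $q^-\in N$. List the rest of $\dom q$ as $N=N_0\in\dots\in N_{k-1}$, and put $e_i=q(N_i)$. Let $L_k$ be the set of all $\langle e'_0,\dots,e'_{k-1}\rangle\in E^k$ for which there are models $N'_0\in\dots\in N'_{k-1}$ with
\begin{equation}\label{eq:r}
q^-\in N'_0\quad\text{and}\quad q^-\cup\{\langle N'_i,e'_i\rangle:i<k\}\in D.
\end{equation}
Then $L_k\in M\cap H(\vartheta)=N$. Going downwards, define for $i<k$ and $\sigma\in E^i$
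$$S_\sigma=\{e\in E:\sigma^\frown e\in L_{i+1}\},\qquad L_i=\{\sigma\in E^i:S_\sigma\notin\mc J\}.$$
Each $L_i$ belongs to $N$.

We check by downward induction that $\sigma_i=\langle e_0,\dots,e_{i-1}\rangle$ is in $L_i$. This is clear for $i=k$. If $\sigma_{i+1}\in L_{i+1}$, then $e_i\in S_{\sigma_i}$. Also $S_{\sigma_i}\in N_i$ by (2), so $S_{\sigma_i}\notin\mc J$ by (1). In particular, the empty sequence is in $L_0$.

Choose an ultrafilter $\mc G$ of $RO(X)$ with $W_q\in\mc G$, and let
$$f(U)=\langle f_{y_{e_0}}(U),\dots,f_{y_{e_{k-1}}}(U),f_{\mc G}(U)\rangle .$$
If $i<k$ and $\sigma\in L_i\cap N$, then Claim \ref{cl:refl} gives an edge in $S_\sigma\cap N$ that is not split by $f$. Using this $k$ times we obtain $\langle e'_0,\dots,e'_{k-1}\rangle\in L_k\cap N$ with no term split by $f$. By elementarity there are models $N'_i\in M$ satisfying \eqref{eq:r}. Let $r\in D\cap M$ be the condition displayed there.

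Since $r\in N$, the union $r\cup q$ is a function on an $\in$-chain, and it satisfies (1). By \eqref{eq:split} we have $y_{e_j}\notin O_{e'_i}$ for all $i,j<k$, which gives (2). Again by \eqref{eq:split}, no $O_{e'_i}$ is in $\mc G$. Therefore
$$W_{r\cup q}=W_q\cap\bigcap_{i<k}(X\setminus\overline{O_{e'_i}})\in\mc G,$$
and (3) holds as well. So $r\cup q\in\mathbb P$, and the claim is proved.

\smallskip

By Claim \ref{cl:ext}, the set $\{p:\alpha\in\bigcup\dom p\}$ is dense for each $\alpha<\omega_1$. PFA gives a filter meeting all these sets. Its union is a function $g$ with uncountable domain. By \eqref{eq:disc}, the points $y_{g(N)}$ are distinct, and each $O_{g(N)}$ contains exactly one of them. They form an uncountable discrete subspace, a contradiction.
\end{proof}

\begin{corollary}\label{co:w}
Assume PFA. If $X$ is an infinite regular space of countable spread, then $w(X)\le o(X)=\cc$. In particular, every regular hereditarily Lindel\"of space has weight at most $\cc$.
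\end{corollary}

\begin{proof}
As $RO(X)$ is a base, $w(X)\le\cc$. Under PFA, regular spaces of countable spread are hereditarily Lindel\"of \cite{T1,T2}. So every open set is a union of countably many regular open sets, and $o(X)\le\cc$. The reverse inequality holds in every infinite Hausdorff space.
\end{proof}

Problem 2.9 of \cite{DJ2} asks whether, consistently, $o(X)=\cc$ for all infinite \emph{Hausdorff} spaces of countable spread. The answer is no, so Theorem \ref{tm:main} does not extend to all open sets. To see this we vary the classical device of refining the real line by the initial segments of a well-ordering.

\begin{example}
There is in ZFC a Hausdorff space $X$ with $s(X)=\omega$ and $o(X)>\cc$.

Let $\theta$ be the least cardinal with $2^\theta>\cc$. Order $2^\theta$ lexicographically, and let $X$ be the set of its eventually zero members. Then $|X|=\cc$, and the initial segments $\{x\in X:x\le f\}$, for $f\in2^\theta$, are all distinct. Identify $X$ with $\mathbb R$ by any bijection. Take as a base the sets $I\cap J$, where $I$ is an open rational interval of $\mathbb R$ and $J$ is a lexicographic initial segment of $X$. This topology is Hausdorff and has more than $\cc$ open sets. Given basic neighbourhoods of uncountably many points, two of them use the same $I$. The lexicographically smaller of these two points lies in the neighbourhood of the other. Hence $s(X)=\omega$.
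\end{example}

\section{A ZFC example}

The example showing that Theorem \ref{tm:ZFC} is sharp is built from the following special case of \cite[Theorem 5.3]{M}. We write $a(0)<\dots<a(n-1)$ for the elements of $a\in[\omega_1]^n$.

\begin{theorem}[Moore]\label{tm:Moore}
There is $c:[\omega_1]^2\to2$ with the following property. Let $0<n<\omega$, let $\mc A\subset[\omega_1]^n$ be uncountable and pairwise disjoint, let $\Gamma\subset\omega_1$ be uncountable, and let $\chi:n\to2$. Then there are $a\in\mc A$ and $\beta\in\Gamma$ such that $\max a<\beta$ and $c(a(i),\beta)=\chi(i)$ for all $i<n$.
\end{theorem}

Call a finite $E\subset\omega_1$ \emph{bad} if $c(\cdot,\beta)$ vanishes on $E$ for only countably many $\beta$. Suppose that every tail of $\omega_1$ includes a bad set. Then we can recursively choose bad sets $E_\nu$ and ordinals $\beta_\nu$, for $\nu<\omega_1$, such that $\max E_\nu<\beta_\nu<\min E_\mu$ for $\nu<\mu$, and $c(\cdot,\beta_\mu)$ does not vanish on $E_\nu$ for $\nu\le\mu$. Uncountably many $E_\nu$ have the same size, and this contradicts Theorem \ref{tm:Moore}. So, replacing $\omega_1$ by a tail, we may assume that there are no bad sets.

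\begin{theorem}\label{tm:ex}
For every cardinal $\lambda\ge2$ there is a 0-dimensional Hausdorff space $X$ with $F(X)=\omega$, $d(X)\le\lambda^\omega$ and $|X|=\lambda^{\omega_1}$.
\end{theorem}

\begin{proof}
Let $T$ and $B$ be the sets of all sequences in $\lambda$ of countable length and of length $\omega_1$, respectively. We write $|s|$ for the length of $s$, and $\Delta(s,b)$ for the first place where two incomparable sequences $s,b$ differ. For $s\in T$, $|s|\le\beta<\omega_1$ and $j<2$ define $[s,\beta,j]\in2^B$ by
$$[s,\beta,j](b)=\begin{cases}j&\text{if }s\subset b,\\ c(\Delta(s,b),\beta)&\text{otherwise.}\end{cases}$$
Let $Y$ be the set of these points, so $|Y|\le\lambda^\omega$. Let $Z\subset2^B$ consist of the zero function and the characteristic functions $e_b$ of the singletons $\{b\}$. Our space is the subspace $X=Y\cup Z$ of the Cantor cube $2^B$. It has cardinality $\lambda^{\omega_1}$.

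To see that $Y$ is dense, let $b\in B$ and let $H\subset B\setminus\{b\}$ be finite. Put $E=\{\Delta(b,b'):b'\in H\}$. As $E$ is not bad, there is $\beta$ above $E$ such that $c(\cdot,\beta)$ vanishes on $E$. Then $[b\rest\beta,\beta,1]$ agrees with $e_b$ on $H\cup\{b\}$. So every $e_b$ is in $\overline Y$, and hence so is the zero function.

Every infinite subset of $Z$ accumulates at the zero function. Subsequences of free sequences are free, so it remains to show that no sequence $y_\nu=[s_\nu,\beta_\nu,j_\nu]$, $\nu<\omega_1$, is free in $X$.

Consider a pair $\langle s,\beta\rangle$ with $s\in T$ and $|s|\le\beta<\omega_1$. For finite $E\subset|s|$ let
$$I_E=\{\nu:\ s\rest(\xi+1)\subset s_\nu\text{ and }c(\xi,\beta_\nu)=c(\xi,\beta)\text{ for all }\xi\in E\}.$$
We call the pair \emph{attracting} if for every such $E$ one of the following holds:
\begin{enumerate}[(i)]
\item for uncountably many $\nu\in I_E$, $s_\nu$ does not properly extend $s$;
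\item the set $\{s_\nu(|s|):\nu\in I_E,\ s\subsetneq s_\nu\}$ is uncountable.
\end{enumerate}

\begin{claim}
If there is an attracting pair, then the sequence is not free.
\end{claim}

Let $\langle s,\beta\rangle$ be attracting and let $\gamma<\omega_1$. There are only countably many sets $E$. So there is $\gamma'<\omega_1$ such that, for every $E$ and every finite $A\subset\lambda$, some $\nu\in I_E\cap[\gamma,\gamma')$ satisfies $s^\frown a\not\subset s_\nu$ for all $a\in A$. Given a finite $H\subset B$, take such a $\nu$ for
$$E=\{\Delta(s,b):b\in H,\ s\not\subset b\},\qquad A=\{b(|s|):b\in H,\ s\subset b\}.$$
Then $y_\nu(b)=c(\Delta(s,b),\beta)$ for those $b\in H$ that do not extend $s$. On the remaining $b\in H$ the function $y_\nu$ is constant, because either $s_\nu\subset s$, or $\Delta(s_\nu,b)$ is the same for all of them. So $y_\nu$ agrees on $H$ with $[s,\beta,0]$ or with $[s,\beta,1]$.

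As $H$ was arbitrary, one of these two points is in the closure of $\{y_\nu:\gamma\le\nu<\gamma'\}$. Among three consecutive intervals of this kind, two yield the same point. This proves the claim.

\begin{claim}
If there is no attracting pair, then there are $b^*\in B$ and an uncountable $I\subset\omega_1$ such that each proper initial segment of $b^*$ is extended by $s_\nu$ for all but countably many $\nu\in I$.
\end{claim}

Let $N$ be a countable elementary submodel of a large $H(\vartheta)$ containing $\lambda$, $c$ and $\langle\langle s_\nu,\beta_\nu\rangle:\nu<\omega_1\rangle$. Pick $\mu\in\omega_1\setminus N$. Let $s$ be the union of the initial segments of $s_\mu$ that lie in $N$, and consider the pair $\langle s,\beta_\mu\rangle$. Each $I_E$ belongs to $N$ and contains $\mu$, so it is uncountable.

Suppose that $s\in N$. If $s_\mu=s$, then the set $\{\nu\in I_E:s_\nu=s\}$ belongs to $N$ and contains $\mu$, so (i) holds. Otherwise $s_\mu(|s|)\notin N$, while the set in (ii) belongs to $N$ and contains $s_\mu(|s|)$, so (ii) holds. Thus the pair would be attracting.

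Therefore $s\notin N$, and (i) fails for some $E$. Put $I=I_E$. The members of $T$ that are extended by $s_\nu$ for all but countably many $\nu\in I$ form a chain. Its union $b^*$ lies in $N$ and extends $s$. Since $s\notin N$, the length of $b^*$ is uncountable, and the claim follows.

\smallskip

So we may assume that $b^*$ and $I$ are as in this claim. Let $\xi_\nu\le\beta_\nu$ be the length of the longest common initial segment of $s_\nu$ and $b^*$. Passing to a subsequence, we may assume that $y_\nu(b^*)=j$ for all $\nu$, and that $\beta_\nu<\xi_\mu$ whenever $\nu<\mu$. Define $v_\nu:\omega_1+1\to2$ by
$$v_\nu(\alpha)=c(\alpha,\beta_\nu)\ \text{ if }\alpha<\xi_\nu,\qquad v_\nu(\alpha)=j\ \text{ if }\alpha\ge\xi_\nu,$$
and put $z_\nu=[b^*\rest\xi_\nu,\beta_\nu,j]\in Y$. With the convention $\Delta(b^*,b^*)=\omega_1$, we have for every $b\in B$
\begin{equation}\label{eq:v}
z_\nu(b)=v_\nu(\Delta(b^*,b)),\quad\text{and}\quad y_\nu(b)=z_\nu(b)\text{ unless }\Delta(b^*,b)=\xi_\nu.
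\end{equation}

\begin{claim}
There is $\mu$ such that $J_E=\{\nu:v_\nu\rest E=v_\mu\rest E\}$ is uncountable for every finite $E\subset\omega_1$.
\end{claim}

Otherwise choose a counterexample $E_\mu$ for each $\mu$. Thin out to an uncountable set $J$ of indices on which the $E_\mu$ form a $\Delta$-system with root $R$, and on which $v_\mu\rest R$ is constant. We may also arrange that the sets $a_\mu=E_\mu\setminus R$ have the same size $n$ and the same pattern $\chi(i)=v_\mu(a_\mu(i))$. Here $n>0$ by the choice of $E_\mu$. Thinning further, we get for $\mu<\nu$ in $J$
$$v_\nu\rest E_\mu\ne v_\mu\rest E_\mu,\qquad\max a_\mu<\xi_\nu,\qquad\beta_\mu<\min a_\nu.$$
Split $J$ into two uncountable parts, and apply Theorem \ref{tm:Moore} to the $a_\mu$ from one part and the $\beta_\nu$ from the other. We obtain $\mu\ne\nu$ with $\max a_\mu<\beta_\nu$ and $c(a_\mu(i),\beta_\nu)=\chi(i)$ for all $i<n$. Then $\mu<\nu$ and $v_\nu\rest E_\mu=v_\mu\rest E_\mu$. This contradiction proves the claim.

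\smallskip

Fix such a $\mu$. Choose a countable $\delta>\mu$ such that $\xi_\nu<\delta$ for all $\nu<\delta$, and $J_E\cap\delta$ is infinite for all finite $E\subset\delta$. For $\nu<\delta$, both $v_\nu$ and $v_\mu$ equal $j$ from $\delta$ on. So for every finite $E\subset\omega_1+1$ there are infinitely many $\nu<\delta$, and also infinitely many $\nu\ge\delta$, with $v_\nu\rest E=v_\mu\rest E$. Only finitely many of them have $\xi_\nu\in E$. By \eqref{eq:v}, the point $z_\mu$ is in the closure of both $\{y_\nu:\nu<\delta\}$ and $\{y_\nu:\nu\ge\delta\}$. Thus the sequence is not free.
\end{proof}

\begin{corollary}
There is in ZFC a 0-dimensional Hausdorff space $X$ with $F(X)=\omega$ and $|X|=d(X)^{\cc}>d(X)^\omega$.
\end{corollary}

\begin{proof}
Take $\lambda=\beth_{\omega_1}$. Then $\lambda^\omega=\lambda$ and $\lambda^{\omega_1}=\lambda^{\cc}=2^\lambda$. Also $d(X)=\lambda$, because $\lambda$ is a strong limit and $|X|\le2^{2^{d(X)}}$.
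\end{proof}

For $\lambda=2$ we get a space of density at most $\cc$ and size $2^{\omega_1}$. Under PFA, however, $2^{\omega_1}=\cc$, so the following part of \cite[Problem 3.5]{DJ1} remains open.

\begin{problem}
Assume PFA, and let $X$ be regular with $F(X)=\omega$ and $d(X)\le\cc$. Is $|X|\le\cc$? Is even $w(X)\le\cc$, as it is by Corollary \ref{co:w} when $s(X)=\omega$?
\end{problem}

\section{The Urysohn case}

A space is \emph{Urysohn} if distinct points have neighbourhoods with disjoint closures. The hypothesis of the next theorem is a well-known consequence of PFA, so the theorem answers \cite[Problem 3.6]{DJ1}. The use of auxiliary reals to keep the recursion going is borrowed from van Douwen \cite{vD}.

\begin{theorem}
If $\mathfrak b=\cc=2^{\omega_1}=\omega_2$, then there is a Urysohn space $X$ with $F(X)=\omega$, $w(X)\le\cc$ and $|X|=2^{\cc}$.
\end{theorem}

\begin{proof}
Let $T=2^{<\omega_2}$ and $B=2^{\omega_2}$, so $|T|=\cc$. For $K\subset T$ let $[K]$ be the set of all $b\in B$ that extend a member of $K$. The \emph{side nodes} of $s\in T$ are the sequences $(s\rest\xi)^\frown(1-s(\xi))$ with $\xi<|s|$. They are pairwise incomparable, and their proper initial segments are initial segments of $s$.

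Our space will be $B\cup P$, where $P$ is a new set, well-ordered in type $\omega_2$. Fix an injection $r:T\cup P\to2^\omega$. By recursion on $p\in P$ we choose
\begin{itemize}
\item a node $s_p$, and a decreasing sequence $\langle K^n_p:n<\omega\rangle$ of non-empty countable sets of side nodes of $s_p$ with empty intersection;
\item a decreasing sequence of countable sets $C^n_p\subset T\cup P$ that include $K^n_p\cup\{p\}$ and contain no point of $P$ later than $p$;
\item a finite set $\Phi_p\subset2^\omega$.
\end{itemize}
We require the following for all $p,x\in P$ and $n<\omega$.
\begin{enumerate}[(1)]
\item If $x\in C^n_p$, then $[K^m_x]\subset[K^n_p]$ for some $m$.
\item If $x\notin C^n_p$, then $K^m_x\cap K^n_p=\emptyset$ for some $m$.
\item The closure of $r[C^0_p]$ is countable, and every neighbourhood of $\Phi_p$ includes some $r[C^m_p]$.
\end{enumerate}
For a node $x$ we put $s_x=x$ and $K^n_x=C^n_x=\Phi_x=\emptyset$.

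A \emph{task} is a one-to-one $\omega_1$-sequence consisting either of points of $P$ or of pairwise incomparable nodes. There are $\omega_2$ tasks. Assign to each $q\in P$ a task that involves only points earlier than $q$, in such a way that every task is used. Suppose that we have reached $q$, and that its task is $\langle y_\nu:\nu<\omega_1\rangle$.

\begin{claim}
There are $s\in T$ and distinct $\nu_i<\omega_1$, with $\nu_{2i}<\nu_{2k+1}$ for all $i,k<\omega$, such that the following hold for $x_i=y_{\nu_i}$.
\begin{enumerate}[(a)]
\item Either $s_{x_i}\subset s$ for all $i$, or each $s_{x_i}$ extends a side node $t_i$ of $s$ and $i\mapsto t_i$ is finite-to-one.
\item If $p$ is earlier than $q$, then $x_i\notin C^0_p$ and $t_i\notin K^0_p$ for all but finitely many $i$.
\item All the sets $\Phi_{x_i}$ have the same size.
\end{enumerate}
\end{claim}

Here and below, references to $t_i$ are to be ignored in the first alternative of (a). We may assume that all $\Phi_{y_\nu}$ have the same size. Let $R$ be the union of the closures of the sets $r[C^0_p]$ with $p$ earlier than $q$. By (3), $|R|\le\omega_1<\cc$.

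We build decreasing uncountable sets $I_\sigma\subset\omega_1$, for $\sigma\in2^{<\omega}$. The reals $r(y_\nu)$ with $\nu\in I_\sigma$ will lie in a clopen set $Q_\sigma$ of diameter at most $2^{-|\sigma|}$, where $Q_{\sigma^\frown0}$ and $Q_{\sigma^\frown1}$ are disjoint subsets of $Q_\sigma$. This is achieved by taking small neighbourhoods of distinct condensation points. Each $\rho\in2^\omega$ then determines the real $f_\rho\in\bigcap_nQ_{\rho\rest n}$, and $\rho\mapsto f_\rho$ is injective.

\emph{Case 1.} There are $s$ and an uncountable $I$ such that the nodes $s_{y_\nu}$, for $\nu\in I$, are all initial segments of $s$, or else extend distinct side nodes of $s$. Start with $I_\emptyset=I$. In the second alternative, arrange also that the $r$-values of these side nodes follow a similar clopen scheme, with limits $g_\rho$. Choose $\rho$ with $f_\rho,g_\rho\notin R$. Pick increasing $\nu_{2i}\in I_{\rho\rest i}$, and then, above all of them, increasing $\nu_{2i+1}\in I_{\rho\rest i}$. Now $r(x_i)\to f_\rho$ and $r(t_i)\to g_\rho$, so (b) holds.

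\emph{Case 2.} Case 1 fails. Given an uncountable $I$, consider the nodes that are extended by $s_{y_\nu}$ for uncountably many $\nu\in I$. They do not form a chain, since otherwise its union would witness Case 1 for a subset of $I$. So along with the $I_\sigma$ we can choose nodes $u_\sigma$ such that $u_\sigma\subset s_{y_\nu}$ for $\nu\in I_\sigma$, and $u_{\sigma^\frown0},u_{\sigma^\frown1}$ are incomparable extensions of $u_\sigma$. The nodes $u_\rho=\bigcup_nu_{\rho\rest n}$ are pairwise incomparable. Hence there is $\rho$ such that $f_\rho\notin R$ and no $s_p$ with $p$ earlier than $q$ extends $u_\rho$.

Put $s=u_\rho$. Pick $\nu_{2i}$ and $\nu_{2i+1}$, in the required order, from $I_\sigma$ with $\sigma=(\rho\rest i)^\frown(1-\rho(i))$. Then $r(x_i)\to f_\rho$. The side node $t_{2i}=t_{2i+1}$ properly extends $u_{\rho\rest i}$, so it can be a side node of $s_p$ only if $u_{\rho\rest i}\subset s_p$. This gives (a) and (b), and the claim is proved.

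\smallskip

Discard some pairs $x_{2i},x_{2i+1}$, so that the sets $\Phi_{x_i}$ (viewed as tuples) and the reals $r(t_i)$ converge along the even indices and along the odd indices. Let $\Phi_q$ consist of $r(q)$ and the finitely many limits. Next choose numbers $m_i$ so large that, with $K_i=K^{m_i}_{x_i}$ and $C_i=C^{m_i}_{x_i}$, the following hold.
\begin{enumerate}[(i)]
\item Every point of $r[C_i]$ is within $2^{-i}$ of $\Phi_{x_i}$.
\item No member of $K_i$ is an initial segment of $s$.
\item Each node belongs to only finitely many $K_i$.
\item For each $p$ earlier than $q$, only finitely many $K_i$ meet $K^0_p$.
\end{enumerate}
Condition (i) is possible by (3). Conditions (ii) and (iii) are possible because the countable sets $K^m_{x_i}$ decrease to $\emptyset$. For (iv), use (b) and (2) for each of the at most $\omega_1$ points $p$, and then use $\mathfrak b>\omega_1$.

Let $L_i$ consist of $t_i$ and those members of $K_i$ that are side nodes of $s$. By (a) and (ii), any other member of $K_i$ extends $t_i$, so $[K_i]\subset[L_i]$. Also $L_i\ne\emptyset$, because the first alternative of (a) can occur only for a task in $P$. Define
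$$s_q=s,\qquad K^n_q=\bigcup_{i\ge n}L_i,\qquad C^n_q=\{q\}\cup\bigcup_{i\ge n}(C_i\cup\{t_i\}).$$

By (a) and (iii) we have $\bigcap_nK^n_q=\emptyset$. Requirement (1) follows from $[K_i]\subset[L_i]$ and the inductive hypothesis, and (3) follows from (i). By (b) and (iv), for every earlier point $x$ the set $K^0_x$ meets only finitely many $L_i$. This gives (2) with $q$ in the role of $x$. If moreover $x\notin C^n_q$, then for each $i\ge n$ the inductive hypothesis gives $K^m_x\cap L_i=\emptyset$ for large $m$. So (2) also holds with $q$ in the role of $p$. The recursion is complete.

\smallskip

Call $K$ \emph{basic} if it is some $K^n_p$, or is $\{t\}$ for a node $t$ of successor length. In both cases $K$ is a countable set of side nodes of some node. Put
$$\widehat K=[K]\cup\{p\in P:[K^n_p]\subset[K]\text{ for some }n\}.$$
These sets form a base of size $\cc$ for a topology on $X=B\cup P$. The sets $\widehat{K^n_p}$ are a local base at $p$. If $[K]\cap[K']=\emptyset$, then $\widehat K\cap\widehat{K'}=\emptyset$. As $K$ is countable, every $b\in B\setminus[K]$ has a neighbourhood missing $\widehat K$. We shall also use the following immediate property of side nodes.
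\begin{itemize}
\item[$(*)$] Let $K$ and $K'$ be disjoint sets of side nodes of $s$ and $s'$, respectively. If no member of $K$ is an initial segment of $s'$, and no member of $K'$ is an initial segment of $s$, then $[K]\cap[K']=\emptyset$.
\end{itemize}
Note that for any $x\in P$ and $s\in T\cup B$, if $m$ is large then no member of $K^m_x$ is an initial segment of $s$. Together with (2) and $(*)$, this shows that $X$ is Hausdorff.

Let $K$ be basic, and let $x$ be in the closure of $\widehat K$ but not in $\widehat K$. Then $x\in P$, and $K^m_x\cap K=\emptyset$ for large $m$. (Use (1) and (2) if $K$ is not a singleton.) By $(*)$, the node $s_x$ must extend a member of $K$.

Now suppose that $\widehat K$ and $\widehat{K'}$ are disjoint and that $x$ is in the closure of both. Then $x$ belongs to neither set, so $s_x$ extends both a member of $K$ and a member of $K'$. This is impossible since $[K]\cap[K']=\emptyset$. Hence $X$ is Urysohn.

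Finally, let $\langle z_\nu:\nu<\omega_1\rangle$ be a one-to-one sequence in $X$. To show that it is not free, we may assume that it lies in $P$ or in $B$. In the first case it is a task. In the second, $\langle z_\nu\rest\gamma:\nu<\omega_1\rangle$ is a task for a large enough $\gamma<\omega_2$. Let $q$ be a point to which this task was assigned, and let $\nu_i$ be the indices used for it. Then $z_{\nu_i}\in\widehat{K^n_q}$ for all $i\ge n$. So $q$ is the limit of both $\langle z_{\nu_{2i}}:i<\omega\rangle$ and $\langle z_{\nu_{2i+1}}:i<\omega\rangle$. Every $\nu_{2i}$ precedes every $\nu_{2k+1}$, so the sequence is not free. Thus $F(X)=\omega$.
\end{proof}

\end{document}
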